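\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand\FF{{\mathcal F}}
\newcommand\LL{{\mathcal L}}
\newcommand\CC{{\mathcal C}}
\newcommand\MM{{\mathbb M}}
\newcommand\BB{{\mathbb B}}
\newcommand\id{{\operatorname{id}}}
\newcommand\vp{\varepsilon}

\begin{document}

\title[Poisson kernels and the Haagerup invariant]{Poisson kernels and the
Haagerup invariant of extended Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Dykema and Smith states that the extended Cuntz--Pimsner algebra
$E(H)$ of a full Hilbert $B,B$--bimodule $H$ has the same Haagerup invariant as
its coefficient algebra:
\[\Lambda(E(H))=\Lambda(B).\]
We give a short direct proof, which uses a Poisson kernel to factor the identity
map of $E(H)$ approximately through matrix algebras over $B$. It applies to every
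$C^*$--algebra $B$ and every bimodule $H$, and involves no crossed products,
extensions or inductive limits.
\end{abstract}

\maketitle

\section{Introduction}

A $C^*$--algebra $A$ has the \emph{completely bounded approximation property}
(CBAP) when $\id_A$ is a point norm limit of finite rank maps whose completely
bounded norms have a common bound $C$. The infimum of these bounds is the
\emph{Haagerup invariant} $\Lambda(A)$, with $\Lambda(A)=\infty$ when the CBAP
fails. The invariant originates in work on group algebras, \cite{H,deCan,CowH}.
Dykema and Smith, \cite{DSm}, proved that $\Lambda(E(H))=\Lambda(B)$ for the
extended Cuntz--Pimsner algebra $E(H)$ of a full Hilbert $B,B$--bimodule $H$.
The purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{DSm} relies on the structure theory of Dykema and
Shlyakhtenko, \cite{DS}. The bimodule is enlarged, and its algebra is identified
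with a corner of a crossed product by $\mathbb Z$. The coefficient algebra of this
crossed product is built from $B$ by a sequence of split extensions and two
inductive limits, and a permanence theorem for $\Lambda$ is required for each
operation. Zhao and Dong, \cite{ZD}, recently followed the same route for local
reflexivity. The work closest to ours is that of Skalski and Zacharias,
\cite{SZ}, who obtained explicit factorizations from finite sections of the Fock
space. Their maps approximate the quotient map onto the Cuntz--Pimsner algebra,
and their theorem on $E(H)$ assumes that $B$ is unital, that $H$ is finitely
generated, and that this quotient map has a unital completely positive lifting.
We will approximate the identity map of $E(H)$ itself, with none of these
assumptions.

We first fix notation, referring to \cite{L} for Hilbert modules. A Hilbert
$B,B$--bimodule is a right Hilbert $B$--module $H$ on which $B$ acts from the left
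through a $*$--homomorphism into the adjointable operators $\LL(H)$. This action
is allowed to be degenerate. Inner products are linear in the second variable, and
$\theta_{\xi,\eta}$ is the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle_B$.
Write $H^0=B$, let $H^n$ be the $n$--th tensor power of $H$ over $B$, and let
$\FF=\bigoplus_{n\ge0}H^n$ be the Fock space. Each $\xi\in H^m$ has a creation
operator $\ell(\xi)\in\LL(\FF)$, given by $\ell(\xi)\eta=\xi\otimes\eta$, where
$b\otimes\eta$ means $b\eta$ and $\xi\otimes b$ means $\xi b$ for $b\in H^0$. On
$H^0$ the map $\ell$ is an injective $*$--homomorphism, so we identify $b$ with
$\ell(b)$. Then
\begin{equation}\label{eq:rel}
\ell(\xi)\ell(\eta)=\ell(\xi\otimes\eta),\qquad
\ell(\xi)^*\ell(\xi')=\langle\xi,\xi'\rangle_B
\end{equation}
for $\xi,\xi'\in H^m$ and $\eta\in H^n$. In particular,
$\ell(\xi)=\lim_\alpha\ell(\xi)e_\alpha$ for any approximate identity
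$\{e_\alpha\}$ of $B$.

Pimsner's algebra $E(H)$, \cite{P}, is the $C^*$--subalgebra of $\LL(\FF)$
generated by $B$ and $\ell(H)$. If $H$ is \emph{full}, meaning that its inner
products generate $B$, then $\ell(H)$ alone generates $E(H)$, so this agrees with
the definition in \cite{DSm}. Using \eqref{eq:rel} to reduce words in the
generators, we have
\begin{equation}\label{eq:span}
E(H)=\overline{\operatorname{span}}\,
\{\ell(\xi)\ell(\eta)^*\colon \xi\in H^m,\ \eta\in H^n,\ m,n\ge0\}.
\end{equation}

Our proof has two steps. A telescoping sum shows that, for $0<r<1$, the map which
multiplies $\ell(\xi)\ell(\eta)^*$ by $r^{m+n}$ is implemented by a contraction
defined on an amplification of $\FF$. Cutting $\FF$ down to finitely many vectors
then produces matrices over $B$. The contraction is the adjoint of a Poisson
kernel. Such kernels were constructed by Popescu, \cite{Po}, for row contractions
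and by Muhly and Solel, \cite{MS}, for correspondences, and we claim no novelty for
the construction. Our observation is that, when formed in the universal
representation of $E(H)$, the kernel yields the theorem directly. Apart from
elementary facts about Hilbert modules and the universal representation, we quote
only the Kaplansky density theorem and the Hahn--Banach theorem.

\section{Results}

Put $A=E(H)$, and let $A$ act on a Hilbert space $K$ by its universal
representation. This representation is faithful and nondegenerate. Every state of
$A$ is a vector state in it, so the weak operator topology of $\BB(K)$ restricts
to the weak topology of the Banach space $A$.

Since $B\subseteq A$ acts on $K$, we may form the Hilbert space
\[
\FF\otimes_BK=\bigoplus_{n\ge0}H^n\otimes_BK,\qquad
\langle\xi\otimes k,\eta\otimes k'\rangle=\langle k,\langle\xi,\eta\rangle_B\,k'\rangle,
\]
on which $\LL(\FF)$ is represented by $x\mapsto x\otimes1$. For $\xi\in\FF$,
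define $T_\xi\colon K\to\FF\otimes_BK$ by $T_\xi k=\xi\otimes k$. Then
$\|T_\xi\|\le\|\xi\|$ and $T_\xi^*(\eta\otimes k)=\langle\xi,\eta\rangle_B\,k$,
whence
\begin{equation}\label{eq:T}
T_\xi^*(x\otimes1)T_\eta=\langle\xi,x\eta\rangle_B,\qquad
T_\xi T_\eta^*=\theta_{\xi,\eta}\otimes1
\end{equation}
for $\xi,\eta\in\FF$ and $x\in\LL(\FF)$. We begin with the Poisson kernel.

\begin{prop}\label{prop:W}
For each $0<r<1$ there is a contraction $W\colon\FF\otimes_BK\to K$ such that
$WT_\xi\in A''$ for all $\xi\in\FF$, and
\begin{equation}\label{eq:mult}
W\big(\ell(\xi)\ell(\eta)^*\otimes1\big)W^*=r^{m+n}\,\ell(\xi)\ell(\eta)^*,
\qquad \xi\in H^m,\ \eta\in H^n.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:rel}, the formula $U_n(\xi\otimes k)=\ell(\xi)k$ defines an isometry
$U_n\colon H^n\otimes_BK\to K$, and $p_n=U_nU_n^*$ is the projection onto the
closed span of $\ell(H^n)K$. The range of $p_1$ is invariant under both $A'$ and
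$B$, so $p_1\in A''\cap B'$. Put
\[
D=(1-r^2p_1)^{1/2}\in A''\cap B'.
\]
As $p_1$ commutes with $B$, the subspaces $H^n\otimes_Bp_1K$ and
$H^n\otimes_B(1-p_1)K$ are orthogonal. Thus $1\otimes p_1$ is a well defined
projection on $H^n\otimes_BK$, and $1\otimes D$ is also defined, because $D$ is a
linear combination of $1$ and $p_1$. Let $W_n=r^nU_n(1\otimes D)$.

For $n\ge1$, the isometry $U_n$ carries $H^n\otimes_Bp_1K$ onto the closed span of
$\ell(H^n)\ell(H)K$, which is $p_{n+1}K$. Hence
\[
W_nW_n^*=r^{2n}U_n\big(1-r^2(1\otimes p_1)\big)U_n^*
=r^{2n}p_n-r^{2n+2}p_{n+1},\qquad n\ge1.
\]
For $n=0$ we have $W_0=DU_0$, since $D\in B'$. The sum therefore telescopes, and
converges in norm:
\begin{equation}\label{eq:sum}
\sum_{n\ge0}W_nW_n^*=Dp_0D+r^2p_1=1-D(1-p_0)D\le1.
\end{equation}
So the row $W=(W_0,W_1,\ldots)$ is a contraction, given by
\begin{equation}\label{eq:W}
W(\xi\otimes k)=r^n\ell(\xi)Dk,\qquad \xi\in H^n,\ k\in K.
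\end{equation}
In particular $WT_\xi=r^n\ell(\xi)D\in A''$ for $\xi\in H^n$. By linearity and
continuity, $WT_\xi\in A''$ for every $\xi\in\FF$.

If $b\in B$ then $bD(1-p_0)=Db(1-p_0)=0$, so \eqref{eq:sum} gives $bWW^*=b$.
Letting $b$ run through an approximate identity, we obtain
$\ell(\xi)WW^*=\ell(\xi)$ for $\xi\in H^m$. Moreover, \eqref{eq:rel} and
\eqref{eq:W} show that $W(\ell(\xi)\otimes1)=r^m\ell(\xi)W$. Consequently
\[
W\big(\ell(\xi)\ell(\eta)^*\otimes1\big)W^*
=r^{m+n}\,\ell(\xi)WW^*\ell(\eta)^*=r^{m+n}\,\ell(\xi)\ell(\eta)^*. \qedhere
\]
\end{proof}

Next we pass to matrices over $B$. Let $\CC$ be the set of maps $A\to A$ of the
form
\[
\gamma(x)=c^*\phi(x)c,
\]
where $d\ge1$, the map $\phi\colon A\to\MM_d(B)$ is a completely positive
contraction, and $c\in\MM_{d,1}(A)$ is a column with $\|c\|\le1$. This set is
convex: the map $t\gamma_1+(1-t)\gamma_2$ arises from
$\phi=\operatorname{diag}(\phi_1,\phi_2)$ and the column obtained by placing
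$t^{1/2}c_1$ above $(1-t)^{1/2}c_2$.

\begin{prop}\label{prop:C}
The identity map of $A$ lies in the point norm closure of $\CC$.
\end{prop}

\begin{proof}
Let $\overline\CC$ be the closure of $\CC$, among all maps $A\to\BB(K)$, for
pointwise convergence in the weak operator topology. Fix $0<r<1$, and take $W$
from Proposition~\ref{prop:W}.

Suppose that $\xi_1,\ldots,\xi_d\in\FF$ and that
$u=\sum_i\theta_{\xi_i,\xi_i}$ satisfies $u\le1$. By \eqref{eq:T}, the row
$T=(T_{\xi_1},\ldots,T_{\xi_d})\colon K^d\to\FF\otimes_BK$ has
$TT^*=u\otimes1\le1$, and so
\[
\phi(x)=T^*(x\otimes1)T=\big(\langle\xi_i,x\xi_j\rangle_B\big)_{i,j}
\]
is a completely positive contraction from $A$ into $\MM_d(B)$. The column
$v=(WT)^*$ is a contraction in $\MM_{d,1}(A'')$, and
\begin{equation}\label{eq:cut}
W(uxu\otimes1)W^*=WTT^*(x\otimes1)TT^*W^*=v^*\phi(x)v,\qquad x\in A.
\end{equation}
Apply the Kaplansky density theorem for $\MM_d(A)\subseteq\MM_d(A'')$ to the matrix
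with first column $v$ and zeros elsewhere. Taking first columns gives contractions
$c_\beta\in\MM_{d,1}(A)$ converging strongly to $v$. Then
$c_\beta^*\phi(x)c_\beta\to v^*\phi(x)v$ in the weak operator topology, so the map
\eqref{eq:cut} belongs to $\overline\CC$.

Such operators $u$ approximate the identity of $\FF$. Indeed, given
$\eta_1,\ldots,\eta_d\in\FF$ and $\vp>0$, set $s=\sum_i\theta_{\eta_i,\eta_i}$ and
$\xi_i=(s+\vp)^{-1/2}\eta_i$. Then $u=s(s+\vp)^{-1}\le1$ and
\[
\|(1-u)\eta_i\|^2=\|(1-u)\theta_{\eta_i,\eta_i}(1-u)\|
\le\|\vp^2s(s+\vp)^{-2}\|\le\vp.
\]
This yields a net for which $u\otimes1\to1$ strongly, and therefore the map
\[
P_r(x)=W(x\otimes1)W^*,\qquad x\in A,
\]
belongs to $\overline\CC$. By \eqref{eq:span} and \eqref{eq:mult}, the
contractions $P_r$ converge pointwise in norm to $\id_A$ as $r\to1$. Thus
$\id_A\in\overline\CC$.

Now let $x_1,\ldots,x_q\in A$. Since $A$ is in its universal representation, we
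have shown that $(x_1,\ldots,x_q)$ is in the weak closure of the convex set
\[
\{(\gamma(x_1),\ldots,\gamma(x_q))\colon\gamma\in\CC\}\subseteq A^q.
\]
By the Hahn--Banach theorem it is in the norm closure of this set, as required.
\end{proof}

The theorem of Dykema and Smith is the case of the following statement in which
$H$ is full and the left action is injective.

\begin{thm}\label{main}
For every $C^*$--algebra $B$ and every Hilbert $B,B$--bimodule $H$,
\[
\Lambda(E(H))=\Lambda(B).
\]
Hence the CBAP for $E(H)$ is equivalent to the CBAP for $B$.
\end{thm}

\begin{proof}
Suppose that finite rank maps $\mu_\alpha\colon B\to B$ converge to $\id_B$ in the
point norm topology, with $\|\mu_\alpha\|_{cb}\le C$. If
$\gamma=c^*\phi(\cdot)c\in\CC$, then the maps
\[
x\mapsto c^*\,(\id_{\MM_d}\otimes\mu_\alpha)(\phi(x))\,c,\qquad x\in A,
\]
have finite rank, have completely bounded norm at most $C$, and converge to
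$\gamma$ in the point norm topology. By Proposition~\ref{prop:C}, $\id_A$ is also
a point norm limit of finite rank maps with this bound. Thus
$\Lambda(A)\le\Lambda(B)$.

The reverse inequality is obtained as in \cite{DSm}. Compression to the summand
$H^0$ of $\FF$ sends $b\in B$ to left multiplication by $b$, and annihilates the
elements $\ell(\xi)\ell(\eta)^*$ in \eqref{eq:span} with $m+n>0$. It therefore
defines a complete contraction $\Phi\colon A\to B$ which fixes $B$. If finite rank
maps $\nu_\alpha\colon A\to A$ approximate $\id_A$, then the maps
$\Phi\circ\nu_\alpha|_B$ approximate $\id_B$, with no increase in rank or in
completely bounded norm. Thus $\Lambda(B)\le\Lambda(A)$.
\end{proof}

\section{Concluding remarks}

The passage to $A''$ is made for the sake of the single projection $p_1$, which
need not belong to $A$. For example, if $B=\mathbb C$ and $H$ has an infinite
orthonormal basis $\{h_i\}$, then $p_1=\sum_i\ell(h_i)\ell(h_i)^*$, a sum which
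converges only strongly. Because $p_1$ commutes exactly with $B$, the computation
in Proposition~\ref{prop:W} has no error terms, and the quasi--central approximate
identities of \cite{DSm} are not needed.

The devices in the proof of Proposition~\ref{prop:C} are standard. Approximate
identities of the form $\sum_i\theta_{\xi_i,\xi_i}$ underlie Blecher's
factorization of Hilbert modules, \cite[Theorem 3.1]{B}, which is used in both
\cite{DSm} and \cite{SZ}. The convexity argument is familiar from the theory of
nuclear maps, \cite[Section 2.3]{BO}. Hasegawa, \cite{Has}, made a general study of
factorizations through $\MM_d(B)$ by means of the universal representation, and
the same application of Kaplansky's theorem to columns occurs in \cite{ZD}. The
principle that approximation properties pass along such factorizations may be
found in \cite[Theorem 3.1]{NS}.

Since Proposition~\ref{prop:C} assumes nothing about $B$, it applies to other
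properties as well. By \cite[Lemma 3.1]{SZ}, a $C^*$--algebra is nuclear, is exact,
or has the operator approximation property, provided that its identity map is a
point norm limit of maps which factor, by completely positive contractions, through
$C^*$--algebras with the same property. Each of these properties passes from $B$
to $\MM_d(B)$, and hence to $E(H)$. This recovers the results of \cite{DS} on
exactness and of Germain on nuclearity (see the account in \cite{SZ}), and gives
the result of \cite{SZ} on the operator approximation property of $E(H)$ without
the hypotheses of finite generation and lifting.

\end{document}
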